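\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\title{Sharp Bound for Zero-sum and $F$-avoiding Cycles\\ in Group-labeled Complete Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Label the arcs of a complete digraph by a group $\Gamma$, and let $F$ be a finite, conjugation-closed set of non-identity elements. We prove that $|F|+2$ vertices force a directed cycle whose label is outside $F$. This is best possible. In particular, $|\Gamma|+1$ vertices force a zero-sum cycle for every finite group, so the threshold for $\Z_q$ is exactly $q+1$ for all $q\ge2$. For groups of even order this consequence was announced by Campbell, Gollin, Hendrey, and Steiner, but to our knowledge no proof has appeared. Our label-counting method resembles one that Liu, Oki, and Xu used for matroid bases. Our method also shows that, for an odd prime $p$, every integer-weighted graph of minimum degree at least $p+2$ has a cycle of weight divisible by $p$. The previous bound was $2p-1$, and Diwan conjectured $p+1$.
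\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a group, written multiplicatively and not necessarily finite or abelian. A \emph{labeling} of the complete digraph on a vertex set $V$ assigns an element $\ell(u,v)\in\Gamma$ to each ordered pair of distinct vertices. The label of a directed path or cycle is the product of its arc labels in order. Cycles of length two are allowed. The label of a cycle depends on its starting vertex only up to conjugation. For a conjugation-closed set $F\subseteq\Gamma$, call a cycle \emph{$F$-avoiding} if its label is not in $F$. A cycle with label $1$ is \emph{zero-sum}. For finite $\Gamma$, let $n(\Gamma)$ be the least $n$ such that every labeling on $n$ vertices has a zero-sum cycle.

Alon and Krivelevich~\cite{AK} introduced this parameter to find cycles of length divisible by $q$ in graphs with large complete minors, and they proved $n(\Z_q)=O(q\log q)$. M\'esz\'aros and Steiner~\cite{MS} proved $n(\Gamma)\le8|\Gamma|$ for abelian groups. A simple construction gives $n(\Z_q)\ge q+1$, and the question left open was whether equality always holds. Berendsohn, Boyadzhiyska, and Kozma~\cite{BBK} and Akrami et al.~\cite{Akrami} obtained $n(\Gamma)\le2|\Gamma|-1$ for all nontrivial finite groups. Diwan~\cite{Diwan} proved $n(\Z_q)\le q+2\Omega(q)$, where $\Omega(q)$ counts prime factors with multiplicity.

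The closest earlier work is by Campbell, Gollin, Hendrey, and Steiner~\cite{CGHS}, who proved $n(\Gamma)\le|\Gamma|+1$ for groups of odd order. They also announced the same bound for even order and deferred its more involved proof to a second paper. We are not aware that this paper has appeared; see also the recent account by Sivashankar~\cite{Siv}.

We prove a stronger statement, in which the order of the group plays no role.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a group, and let $F\subseteq\Gamma\setminus\{1\}$ be finite and closed under conjugation. Every $\Gamma$-labeled complete digraph on at least $|F|+2$ vertices has an $F$-avoiding cycle.
\end{theorem}

For abelian groups, this says that a labeling on $n$ vertices without zero-sum cycles has at least $n-1$ distinct cycle labels. The condition $1\notin F$ is necessary, as the constant labeling $1$ shows.

The bound is attained for every size of $F$. Take the additive group $\Z$, or $\Z_q$ with $q>k$. On the vertices $1,\dots,k+1$, give the arc $(i,j)$ label $1$ if $i>j$ and label $0$ otherwise. Every cycle has between $1$ and $k$ descending arcs, so none is $\{1,\dots,k\}$-avoiding. This example and the case $F=\Gamma\setminus\{1\}$ of Theorem~\ref{thm:main} settle the question above.

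\begin{corollary}\label{cor:zero}
Every finite group satisfies $n(\Gamma)\le|\Gamma|+1$. Moreover, $n(\Z_q)=q+1$ for every $q\ge2$.
\end{corollary}

Our second result concerns simple undirected graphs whose vertices and edges carry weights in an abelian group. Here cycles have length at least three, and the weight of a cycle is the sum over its vertices and edges. Diwan~\cite{Diwan} proved that minimum degree $2|\Gamma|-1$ forces a cycle of weight zero when $\Gamma$ is finite and nontrivial. He conjectured that $|\Gamma|+1$ suffices. For unweighted graphs, Gao, Huo, Liu, and Ma~\cite{GHLM} proved that minimum degree $q+1$ forces a cycle of length divisible by $q$. Call an edge $uv$ \emph{null} if $2w(uv)+w(u)+w(v)=0$.

\begin{theorem}\label{thm:degree}
Let $\Gamma$ be an additive abelian group and let $F\subseteq\Gamma\setminus\{0\}$ be finite. Suppose that every nonzero element of $\Gamma$ has order greater than $\max\{|F|,2\}$. Then every $\Gamma$-weighted graph of minimum degree at least $|F|+3$ has a cycle whose weight is not in $F$. If no edge is null, minimum degree $|F|+2$ suffices.
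\end{theorem}

For an odd prime $p$, take $\Gamma=\Z_p$ and $F=\Z_p\setminus\{0\}$. Then minimum degree $p+2$ forces a cycle of weight zero, which improves on $2p-1$ for all $p\ge5$. Without null edges we obtain the conjectured bound $p+1$. This does not prove Diwan's conjecture: in general we miss it by one for odd primes, and we do not treat groups of composite order.

\subsection{Techniques}

\paragraph{Complete digraphs.}
Liu, Oki, and Xu~\cite{LOX} recently proved that a matroid with an $F$-avoiding base has one within $|F|$ exchanges of any given base. They contract elements one at a time and show that the number of attainable labels keeps pace with the rank. In a general group, such a count can stall on a union of cosets. Their key idea is to use a \emph{uniquely represented} label in place of any assumption on the group, through the Kemperman--Scherk theorem~\cite{Kemperman,Scherk}.

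Our $F$-avoiding formulation follows theirs, and our count for cycles resembles their count. Uniqueness here means that the trivial path is the only way to return to a vertex with label $1$ without repeating other vertices. Sets of path labels are not product sets, so we cannot apply the Kemperman--Scherk theorem directly, and we reproduce its mechanism instead.

We fix a root and absorb vertices into it one at a time, so that each absorption gives \emph{every} remaining vertex one more path label. If no vertex can be absorbed, the obstructions form a cycle whose label stabilizes the current label set. By uniqueness this label is not $1$, so the set is periodic. From then on, labels are gained at least two at a time, which pays for detours through two vertices. When these also run out, we reach a set of vertices that is labeled by a subgroup. Its cycles supply the missing labels, because uniqueness keeps that subgroup disjoint from the labels already found.

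Two-vertex detours and the passage to a subgroup come from earlier work~\cite{AK,MS,BBK,Akrami}, where they lose a constant factor. Two ingredients remove that loss here: the one-vertex phase, and keeping two vertices of the obstructing cycle available to the end.

\paragraph{Minimum degree.}
Under the hypothesis of Theorem~\ref{thm:degree}, the periodic case cannot occur. Whenever a vertex loses a neighbor to the root, it therefore gains a label, with at most one exception caused by null edges. We maintain connectivity by passing to end-blocks, a standard device in the study of cycle lengths (see, e.g.,~\cite{GHLM}).

\subsection{Organization}
Section~\ref{sec:prelim} collects notation and two elementary lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:complete}, and Theorem~\ref{thm:degree} in Section~\ref{sec:degree}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite, and paths and cycles do not repeat vertices. A path with one vertex has label $1$. We write $U+u$ and $U-u$ for $U\cup\{u\}$ and $U\setminus\{u\}$. For $S,T\subseteq\Gamma$, let $ST=\{st:s\in S,\ t\in T\}$.

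Given $\pi\colon V\to\Gamma$, \emph{switching} by $\pi$ replaces $\ell$ with
\[
\ell^\pi(u,v)=\pi(u)^{-1}\,\ell(u,v)\,\pi(v).
\]
This replaces the label of each cycle by a conjugate.

For a subgroup $L$, a set $S$ is \emph{left $L$-periodic} if $LS=S$ and \emph{right $L$-periodic} if $SL=S$. In either case $S$ is a union of cosets of $L$.

\begin{lemma}\label{lem:periodic}
Let $L$ be a subgroup of $\Gamma$.
\begin{enumerate}
\item[(a)] Let $S\ne S'$ be finite sets of equal size that are both left or both right $L$-periodic. If $L\ne\{1\}$, then $|S\cup S'|\ge|S|+2$.
\item[(b)] Let $F\subseteq\Gamma\setminus\{1\}$ be finite. If $S\subseteq F$ is left or right $L$-periodic, then $|F|\ge|S|+|F\cap L|$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the set $S'\setminus S$ is a nonempty union of cosets of $L$. In (b), if some $g$ belonged to $S\cap L$, then multiplying by $g^{-1}$ would give $1\in S\subseteq F$. Hence $S$ and $F\cap L$ are disjoint.
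\end{proof}

We call an undirected graph a \emph{block} if it is $2$-connected or a single edge.

\begin{lemma}\label{lem:block}
Let $G$ be a connected graph with at least two vertices, and let $y\in V(G)$. There are $R'\subseteq V(G)$ and $y'\in R'$ such that $G[R']$ is a block, $y\notin R'-y'$, no vertex of $R'-y'$ has a neighbor outside $R'$, and some $y'$--$y$ path meets $R'$ only in $y'$.
\end{lemma}
\begin{proof}
If $G$ is a block, take $R'=V(G)$ and $y'=y$. Otherwise $G$ has at least two end-blocks, and their sets of non-cut vertices are disjoint. Take an end-block $R'$ in which $y$ is not a non-cut vertex, and let $y'$ be its cut vertex. A $y'$--$y$ path cannot enter $R'-y'$, since it could leave that set only through $y'$.
\end{proof}

\section{Cycles in complete digraphs}\label{sec:complete}

We prove Theorem~\ref{thm:main} in the following form: if every cycle on $V$ has its label in $F$, then $n=|V|$ is at most $|F|+1$. The proof is by induction on $n$, simultaneously for all groups. The case $n\le1$ is trivial.

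Throughout this section, $n\ge2$, every cycle label lies in $F$, and the statement holds for fewer than $n$ vertices. We use the induction hypothesis only through the next lemma.

\begin{lemma}\label{lem:subgroup}
Let $Z\subsetneq V$, let $L$ be a subgroup, and let $\pi\colon Z\to\Gamma$. If $\ell^\pi(u,v)\in L$ for all distinct $u,v\in Z$, then $|Z|\le|F\cap L|+1$.
\end{lemma}
\begin{proof}
Under $\ell^\pi$, every cycle in $Z$ has its label in $F\cap L$. This set omits $1$ and is closed under conjugation in $L$. Apply the induction hypothesis to the group $L$.
\end{proof}

\subsection{Counting labels one vertex at a time}

Fix $s\in V$. For $U\subseteq V-s$ and $v\notin U+s$, let $W(U,v)$ be the set of labels of $s$--$v$ paths whose internal vertices lie in $U$. Closing these paths with the arc $(v,s)$ shows that
\begin{equation}\label{eq:close}
|W(U,v)|\le|F|.
\end{equation}
For distinct $u,v\notin U+s$, we also have
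\begin{equation}\label{eq:grow}
W(U+u,v)\supseteq W(U,v)\cup W(U,u)\,\ell(u,v).
\end{equation}

\begin{lemma}\label{lem:absorb}
Either $n\le|F|+1$, or there are $U\subseteq V-s$, distinct vertices $a,b\notin U+s$, and a subgroup $H\ne\{1\}$ such that $W(U,a)$ is right $H$-periodic, $|W(U,a)|\ge|U|+1$, and
\[
W(U,b)=W(U,a)\,\ell(a,b).
\]
\end{lemma}
\begin{proof}
Call $U\subsetneq V-s$ \emph{good} if $|W(U,v)|\ge|U|+1$ for every $v\notin U+s$. The empty set is good. Take a largest good set $U$, and let $Z=V\setminus(U+s)$. If $|Z|=1$, then \eqref{eq:close} gives $|F|\ge|U|+1=n-1$. So assume $|Z|\ge2$.

For each $u\in Z$, the set $U+u$ is not good. Hence some $v\in Z-u$ satisfies $|W(U+u,v)|\le|U|+1$. Both sets on the right of \eqref{eq:grow} have at least $|U|+1$ elements, so they must coincide:
\[
W(U,u)\,\ell(u,v)=W(U,v).
\]
Call an arc of $Z$ with this property \emph{tight}. Every vertex of $Z$ has an outgoing tight arc, so there is a cycle of tight arcs.

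Let $(a,b)$ be an arc of this cycle, and let $h$ be the label of the cycle read from $a$. Going once around gives $W(U,a)h=W(U,a)$. Since $h\in F$, we have $h\ne1$. Thus $H=\langle h\rangle$ has the required properties.
\end{proof}

\subsection{Counting labels in the periodic case}

Suppose that the second outcome of Lemma~\ref{lem:absorb} holds, and fix $U$, $a$, $b$, and $H$. Switch by the function that equals $\ell(a,b)^{-1}$ at $b$ and $1$ elsewhere. All cycle labels remain in $F$, and now $W(U,b)=W(U,a)$.

A \emph{frame} is a triple $(Z,f,X)$, where $\{a,b\}\subseteq Z\subseteq V$, $f\in V\setminus Z$, and $X\subseteq\Gamma$ is finite, nonempty, and right $H$-periodic, such that:
\begin{enumerate}
\item[(F1)] for each $c\in\{a,b\}$ and $x\in X$, some $f$--$c$ path has label $x$ and meets $Z$ only in $c$;
\item[(F2)] $|X|+|Z|\ge n$.
\end{enumerate}
The triple $(V\setminus(U+s),\,s,\,W(U,a))$ is a frame. Fix a frame $(Z,f,X)$ with $|Z|$ minimum, and define
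\[
Y=Z\setminus\{a,b\},\qquad K=\{g\in\Gamma:gX=X\},\qquad \pi(z)=\ell(z,f)\quad(z\in Z).
\]

\begin{lemma}\label{lem:rest}
We have $|Y|\le|F\cap K|+1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:subgroup}, it is enough to show that $\ell^\pi(y,y')\in K$ for all distinct $y,y'\in Y$. Suppose that this fails for $y,y'$. Then $\pi(y)X$ and $\ell(y,y')\pi(y')X$ are distinct right $H$-periodic sets of size $|X|$. By Lemma~\ref{lem:periodic}(a), their union $X'$ has at least $|X|+2$ elements.

The paths in (F1) avoid $y$ and $y'$, so we may prefix each of them with $y\to f$ or with $y\to y'\to f$. It follows that $(Z\setminus\{y,y'\},\,y,\,X')$ satisfies (F1). It also satisfies (F2), because $Z$ lost two vertices and $X$ gained at least two labels. This contradicts the minimality of $|Z|$.
\end{proof}

Let $Q$ be the set of labels of paths that start at $a$ or $b$, end at $f$, and have all vertices other than $f$ in $Z$. Such a path forms a cycle with each path from (F1) that ends at its first vertex. Reading these cycles from either junction gives
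\begin{equation}\label{eq:XQ}
XQ\subseteq F\qquad\text{and}\qquad QX\subseteq F.
\end{equation}

\begin{lemma}\label{lem:same}
If the sets $Xq$ for $q\in Q$ all coincide, then $|F|\ge|X|+|Z|-1$.
\end{lemma}
\begin{proof}
Let $S$ be their common value, and let $L=\{g\in\Gamma:Sg=S\}$. For $q,q'\in Q$, we have $Sq^{-1}q'=Xq'=S$, so $q^{-1}q'\in L$.

Take distinct $z,z'\in Z$. There is a path in $Z$ from $\{a,b\}$ to $z$ that avoids $z'$. Indeed, if $z\in\{a,b\}$, use the one-vertex path. Otherwise, use the arc to $z$ from a vertex of $\{a,b\}\setminus\{z'\}$. Let $r$ be the label of this path. Then both
\[
q=r\,\pi(z)\qquad\text{and}\qquad q'=r\,\ell(z,z')\,\pi(z')
\]
belong to $Q$, and hence $\ell^\pi(z,z')=q^{-1}q'\in L$.

Since $f\notin Z$, Lemma~\ref{lem:subgroup} gives $|F\cap L|\ge|Z|-1$. By \eqref{eq:XQ} we have $S\subseteq F$. Lemma~\ref{lem:periodic}(b) now gives $|F|\ge|S|+|F\cap L|\ge|X|+|Z|-1$.
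\end{proof}

\begin{lemma}\label{lem:different}
If $Xq\ne Xq'$ for some $q,q'\in Q$, then $|F|\ge|X|+|Z|-1$.
\end{lemma}
\begin{proof}
Suppose first that $K\ne\{1\}$. The sets $Xq$ and $Xq'$ are left $K$-periodic. By Lemma~\ref{lem:periodic}(a), their union $S$ has at least $|X|+2$ elements, and $S\subseteq F$ by \eqref{eq:XQ}. Lemmas~\ref{lem:periodic}(b) and~\ref{lem:rest} give
\[
|F|\ge|S|+|F\cap K|\ge(|X|+2)+(|Y|-1)=|X|+|Z|-1.
\]

Now suppose that $K=\{1\}$. Then $F\cap K=\emptyset$, so Lemma~\ref{lem:rest} gives $|Z|\le3$. Since $q\ne q'$ and $K$ is trivial, the sets $qX$ and $q'X$ are distinct. Both are right $H$-periodic, and both lie in $F$ by \eqref{eq:XQ}. By Lemma~\ref{lem:periodic}(a),
\[
|F|\ge|X|+2\ge|X|+|Z|-1.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first outcome of Lemma~\ref{lem:absorb}, we already have $n\le|F|+1$. In the second, take a frame $(Z,f,X)$ with $|Z|$ minimum. One of Lemmas~\ref{lem:same} and~\ref{lem:different} applies, and together with (F2) it gives
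\[
|F|\ge|X|+|Z|-1\ge n-1.
\]
This completes the induction.
\end{proof}

\section{Graphs of large minimum degree}\label{sec:degree}

Throughout this section, $\Gamma$ and $F$ satisfy the hypotheses of Theorem~\ref{thm:degree}. We consider a weighted graph $G$ of minimum degree at least $2$ in which every cycle has its weight in $F$. Our goal is to find a vertex of small degree.

\subsection{Preparation}

For adjacent vertices $u,v$, put $\ell(u,v)=w(uv)+w(v)$. The weight of a cycle is the sum of $\ell$ along either of its two orientations. An edge $uv$ is null exactly when $\ell(u,v)+\ell(v,u)=0$.

A cycle of null edges would have a weight $c$ with $2c=0$. Since $\Gamma$ has no element of order two, this would give $c=0\notin F$. Hence the null edges form a forest. Root each tree of this forest arbitrarily. Each vertex then has at most one \emph{parent}, and for every null edge one end is the parent of the other.

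Apply Lemma~\ref{lem:block} to a component of $G$. We obtain a block $B$ and a vertex $s$ of $B$ such that all other vertices of $B$ have all their neighbors in $B$. The degree assumption implies that $B$ is $2$-connected. From now on we work inside $B$.

For $U\subseteq V(B)$ with $s\in U$, and for $v\notin U$, let $P(U,v)$ be the set of $\ell$-sums of $s$--$v$ paths whose vertices other than $v$ lie in $U$. A \emph{stage} is a triple $(U,R,y)$, where $U$ and $R$ are disjoint vertex sets, $s\in U$, and $y\in R$, such that:
\begin{enumerate}
\item[(S1)] $B[U]$ is connected and $B[R]$ is a block;
\item[(S2)] every neighbor of a vertex of $R-y$ lies in $U\cup R$;
\item[(S3)] some $y$--$s$ path has no internal vertex in $U\cup R$;
\item[(S4)] for each $v\in R-y$, the number of neighbors of $v$ in $U$, not counting its parent, is at most $|P(U,v)|$.
\end{enumerate}
A stage exists. Take $U=\{s\}$, and obtain $R$ and $y$ by applying Lemma~\ref{lem:block} to the connected graph $B-s$ and a neighbor of $s$.

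Let $(U,R,y)$ be any stage, and let $v\in R-y$. Fix a $v$--$y$ path in $B[R]$ and a path as in (S3). Together they complete every path counted by $P(U,v)$ to a cycle through the three distinct vertices $s,v,y$. Thus a translate of $P(U,v)$ lies in $F$, and
\begin{equation}\label{eq:bound}
|P(U,v)|\le|F|.
\end{equation}

\begin{lemma}\label{lem:stage}
If $(U,R,y)$ is a stage with $|R|\ge3$, then there is a stage $(U',R',y')$ with $|R'|<|R|$.
\end{lemma}
\begin{proof}
Some vertex of $R-y$ has a neighbor in $U$. Otherwise, by (S2), the vertex $y$ would separate $R-y$ from $s$ in the $2$-connected graph $B$. Since $B[U]$ is connected, the maximum of $|P(U,v)|$ over $v\in R-y$ is positive. Let $M$ be the set of vertices attaining this maximum.

Define a digraph $T$ on $M$ as follows. It has the arc $(u,v)$ if $uv$ is an edge, $u$ is not the parent of $v$, and
\[
P(U,u)+\ell(u,v)=P(U,v).
\]
We claim that $T$ is acyclic. Suppose that it has a directed cycle through $u$ with $\ell$-sum $c$. Then $P(U,u)+c=P(U,u)$. By \eqref{eq:bound}, the order of $c$ is at most $|F|$, so $c=0$. If the cycle has length at least three, it is a cycle of $G$ of weight zero, which is impossible. If it has length two, its underlying edge is null. One end is then the parent of the other, so one of the two arcs is absent from $T$. This proves the claim.

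Let $u$ be a sink of $T$, and put $U'=U+u$. The vertex $u$ has a neighbor in $U$, so $B[U']$ is connected. Consider a neighbor $v\in R\setminus\{u,y\}$ of $u$ whose parent is not $u$. We have
\[
P(U',v)\supseteq P(U,v)\cup\bigl(P(U,u)+\ell(u,v)\bigr).
\]
If the second set on the right were contained in the first, then the maximality of $|P(U,u)|$ would force them to be equal. Then $v\in M$, and $(u,v)$ would be an arc of $T$, contrary to the choice of $u$. Hence $|P(U',v)|\ge|P(U,v)|+1$. For every other vertex of $R\setminus\{u,y\}$, the neighbor count in (S4) is unchanged. Therefore the inequality in (S4) holds for $U'$ at every vertex of $R\setminus\{u,y\}$.

The graph $B[R-u]$ is connected and has at least two vertices. Apply Lemma~\ref{lem:block} to it and to $y$, obtaining $R'$ and $y'$. Then $R'-y'\subseteq R\setminus\{u,y\}$, and (S1), (S2), and (S4) hold for $(U',R',y')$. For (S3), follow the $y'$--$y$ path from Lemma~\ref{lem:block} and then the old $y$--$s$ path.
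\end{proof}

\subsection{Proof of the minimum-degree theorem}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Suppose that $G$ has minimum degree at least $|F|+2$ and that every cycle has its weight in $F$. By Lemma~\ref{lem:stage}, there is a stage $(U,R,y)$ with $R=\{v,y\}$. Since $v\ne s$, all neighbors of $v$ in $G$ lie in $B$. By (S2), they lie in $U+y$.

By (S4) and \eqref{eq:bound}, the vertex $v$ has at most $|F|$ neighbors other than $y$ and its parent. Thus $\deg_G(v)\le|F|+2$, so the minimum degree cannot be $|F|+3$ or more. If no edge is null, then $v$ has no parent and $\deg_G(v)\le|F|+1$, contradicting the assumption on the minimum degree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akrami}
H.~Akrami, N.~Alon, B.~R. Chaudhury, J.~Garg, K.~Mehlhorn, and R.~Mehta.
EFX: A simpler approach and an (almost) optimal guarantee via rainbow cycle number.
In \emph{Proceedings of the 24th ACM Conference on Economics and Computation (EC)}, 2023.

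\bibitem{AK}
N.~Alon and M.~Krivelevich.
Divisible subdivisions.
\emph{Journal of Graph Theory}, 98, 2021.

\bibitem{BBK}
B.~A. Berendsohn, S.~Boyadzhiyska, and L.~Kozma.
Fixed-point cycles and approximate EFX allocations.
In \emph{Proceedings of the 47th International Symposium on Mathematical Foundations of Computer Science (MFCS)}, 2022.

\bibitem{CGHS}
R.~Campbell, J.~P. Gollin, K.~Hendrey, and R.~Steiner.
Optimal bounds for zero-sum cycles. I. Odd order.
\emph{Journal of Combinatorial Theory, Series B}, 2025.

\bibitem{Diwan}
A.~A. Diwan.
Cycles of weight divisible by $k$.
arXiv preprint, 2024.

\bibitem{GHLM}
J.~Gao, Q.~Huo, C.-H. Liu, and J.~Ma.
A unified proof of conjectures on cycle lengths in graphs.
\emph{International Mathematics Research Notices}, 2022.

\bibitem{Kemperman}
J.~H.~B. Kemperman.
On complexes in a semigroup.
\emph{Indagationes Mathematicae}, 18, 1956.

\bibitem{LOX}
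S.~Liu, T.~Oki, and C.~Xu.
Proximity theorem and FPT algorithm for minimum group-labeled matroid bases.
arXiv:2610.32798, 2026.

\bibitem{MS}
T.~M\'esz\'aros and R.~Steiner.
Zero sum cycles in complete digraphs.
\emph{European Journal of Combinatorics}, 98, 2021.

\bibitem{Scherk}
P.~Scherk.
Distinct elements in a set of sums.
\emph{American Mathematical Monthly}, 62, 1955.

\bibitem{Siv}
V.~Sivashankar.
A linear bound on the rainbow cycle number and approximate EFX.
arXiv:2607.27455, 2026.

\end{thebibliography}

\end{document}
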